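\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{times}

\def\de{\partial}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}
\def\d{{\rm d}}
\def\e{{\rm e}}
\def\eps{\varepsilon}
\def\T{\mathbb{T}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\E{\mathcal{E}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Enhanced dissipation in arbitrary shear flows]{Enhanced dissipation, Taylor dispersion, and a variational formula for arbitrary shear flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

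\begin{document}

\begin{abstract}
We bound from above and from below the norm of the drift-diffusion semigroup of an arbitrary bounded shear flow, in any dimension and with absolute constants. Both bounds are given by one quantity, an infimum of ground state energies of self-adjoint Schr\"odinger operators. They match up to the dissipation time, which is thus determined for every profile, diffusivity and wave number. We evaluate this quantity for all bounded profiles of one variable, and for all profiles of finite type in any dimension, with no assumption on the structure of the critical set. For finite type profiles of one variable, the two-sided estimate holds for all times. We show that this fails for a trigonometric polynomial of two variables, whose long-time decay rate exceeds the inverse dissipation time by a power of the P\'eclet number.
\end{abstract}

\maketitle

\section{Introduction and main results}

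Let $D$ be the torus $\T^d$ or a bounded open subset of $\RR^d$, let $u=u(y)\in L^\infty(D)$ be real, and let $\nu>0$. We are interested in the exact size of the solution operators $S_\nu(t)$ and $R_\nu(t)$ on $L^2(\T\times D)$ of the passive scalar equation
\begin{equation}\label{eq:passive}
\de_tf+u\de_xf=\nu\Delta f,\qquad (x,y)\in\T\times D,\ t>0,
\end{equation}
and of the hypoelliptic equation
\begin{equation}\label{eq:hypo}
\de_tf+u\de_xf=\nu\Delta_yf,\qquad (x,y)\in\T\times D,\ t>0,
\end{equation}
respectively. No-flux conditions are imposed on $\de D$ in the weak sense, so no regularity of $\de D$ is needed. If $P_k$ projects onto the $k$-th Fourier mode in $x$, then
\[
S_\nu(t)P_k=\e^{-\nu k^2t}R_\nu(t)P_k.
\]
We therefore state everything for $R_\nu(t)$.

By a \emph{decomposition} of $u$ we mean a real triple $v\in H^1\cap L^\infty(D)$, $a\in L^2(D;\RR^d)$, $b\in L^1(D)$ such that $u=v+\nabla\cdot a+b$, in the sense that
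\begin{equation}\label{eq:dec}
\int_D(u-v-b)\psi\,\d y=-\int_Da\cdot\nabla\psi\,\d y,\qquad\forall\psi\in H^1\cap L^\infty(D).
\end{equation}
For $0\le W\in L^1(D)$, the ground state energy of $-\nu\Delta+W$ is
\[
\mu_\nu(W)=\inf\left\{\int_D\left(\nu|\nabla\varphi|^2+W\varphi^2\right)\d y:\ \varphi\in H^1(D;\RR),\ \|\varphi\|_{L^2}=1\right\}.
\]
We define the decay rate
\begin{equation}\label{eq:E}
E_{\nu,k}(t)=\inf_{u=v+\nabla\cdot a+b}\ \mu_\nu\left(\nu k^2t^2|\nabla v|^2+\frac{k^2}{\nu}|a|^2+|k||b|\right),
\end{equation}
and we let $E_{\nu,k}(\infty)$ be the same infimum restricted to constant $v$. The \emph{dissipation time} is
\[
t_{\nu,k}=\inf\left\{t>0:\ \|R_\nu(t)P_k\|_{L^2\to L^2}\le1/2\right\}.
\]
Our main result is the following.

\begin{theorem}[General case]\label{thm:main}
There are absolute constants $\eps>0$ and $C\ge1$, independent of $d$, $D$ and $u$, such that for all $\nu>0$ and $k\ne0$
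\begin{equation}\label{eq:main}
1-C\,tE_{\nu,k}(t)\le\|R_\nu(t)P_k\|_{L^2\to L^2}\le\e^{-\eps\,tE_{\nu,k}(t)},\qquad\forall t>0.
\end{equation}
Moreover, $\frac14E_{\nu,k}(\infty)\le E_{\nu,k}(t)\le E_{\nu,k}(\infty)$ for $t\ge4/E_{\nu,k}(\infty)$, and
\begin{equation}\label{eq:time}
\frac{1}{C\,E_{\nu,k}(\infty)}\le t_{\nu,k}\le\frac{C}{E_{\nu,k}(\infty)}.
\end{equation}
\end{theorem}

\begin{remark}[Sharpness]
By \eqref{eq:main}, with absolute implicit constants,
\begin{equation}\label{eq:loss}
1-\|R_\nu(t)P_k\|^2_{L^2\to L^2}\approx\min\{1,tE_{\nu,k}(t)\},\qquad\forall t>0.
\end{equation}
Also, no estimate $\|R_\nu(t)P_k\|_{L^2\to L^2}\le M\e^{-\lambda t}$ can hold unless $\lambda\le C\log(2M)E_{\nu,k}(\infty)$. The proofs apply equally to any real $k\neq0$.
\end{remark}

Each term in \eqref{eq:E} has a simple meaning. The slowly varying part $v$ creates the phase $\e^{-iktv}$, which diffusion damps at the rate $\nu k^2t^2|\nabla v|^2$. This is the shear-diffusion mechanism. The oscillating part $\nabla\cdot a$ is averaged by diffusion and acts through Taylor dispersion, at the rate $k^2|a|^2/\nu$. The remainder $b$ cannot destroy coherence faster than $|k||b|$. Finally, the scalar can hide where all three effects are weak, at the price $\nu|\nabla\varphi|^2$. Theorem \ref{thm:main} says that, up to the dissipation time, the best such strategy is always optimal within a constant factor.

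Bedrossian and Coti Zelati \cite{BCZ} considered $d=1$ and profiles whose derivative vanishes to order at most $n_0$. For $\nu\ll|k|$ they obtained the rate $\nu^{\frac{n_0+1}{n_0+3}}|k|^{\frac2{n_0+3}}$ up to a squared logarithm. The operator in their spectral gap inequality corresponds to the choice $v=u$ in \eqref{eq:E}. Wei \cite{Wei} removed the logarithm and gave a sufficient condition for enhanced dissipation that covers rough profiles on $\T$; see also \cite{CCZW,RR}. Boundaries were treated sharply in \cite{ABN,CZG}, lower bounds on the dissipation time for smooth and H\"older profiles are in \cite{CZD}, and streamline-wise estimates are in \cite{GLM,He}. For $d\ge2$, Coti Zelati and Gallay \cite{CZG} treated Morse functions. They conjectured extensions to critical points with a nondegenerate higher differential and to Morse--Bott functions. Arnaiz, Bony and Michel \cite{ABM} recently obtained resolvent estimates and eigenvalue asymptotics for isolated critical points with a nondegenerate homogeneous leading part, located in the interior when $d\geq2$. All these works rely on regularity or structural assumptions, or give one-sided criteria. We know of no earlier matching bounds for arbitrary profiles.

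The proof of Theorem \ref{thm:main} starts from a Fourier transform in time against a window, a device of Helffer and Sj\"ostrand \cite{HS} and Wei \cite{Wei}. We use it to control the gradients of a quasimode and of its error, and we read off a decomposition of $u$ from their ratio. In the other direction, we compare the solution with $\varphi\e^{-iktv}$ through a truncated nonlinear functional. Writing a potential as $\nabla\cdot a$ and measuring it by the potential $|a|^2$ is familiar from the work of Maz'ya and Verbitsky on form boundedness \cite{MV}.

For $D=\T$ or $D=(0,1)$, the infimum over decompositions can be removed. Extend $u$ to $\RR$ periodically, after an even reflection if $D=(0,1)$. Let $U'=u$, and set
\[
\omega(y,r)=\min_{c_0,c_1\in\RR}\ r\int_{y-r}^{y+r}|U(z)-c_0-c_1z|^2\,\d z .
\]

\begin{theorem}[One-dimensional case]\label{thm:1d}
Let $D=\T$ or $(0,1)$, and $u\in L^\infty(D)$. For all $\nu,t>0$ and $k\ne0$, with absolute implicit constants,
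\begin{equation}\label{eq:1d}
1-\|R_\nu(t)P_k\|^2_{L^2\to L^2}\approx t\,\mu_\nu(W_t),\qquad W_t(y)=\frac1t\min\left\{1,\frac{k^2}{\nu^2}\,\omega\big(y,\sqrt{\nu t}\big)\right\},
\end{equation}
and
\begin{equation}\label{eq:ell}
t_{\nu,k}\approx\frac{\ell^2}{\nu},\qquad\ell=\sup\left\{r>0:\ \min_y\omega(y,r)\le\frac{\nu^2}{k^2}\right\}.
\end{equation}
\end{theorem}

The quantity $r^{-1}\min_y\omega(y,r)$ was introduced in \cite{Wei}, and the bound $t_{\nu,k}\lesssim\ell^2/\nu$ for continuous $u$ on $\T$ follows from that paper. By \eqref{eq:ell}, Wei's criterion is also necessary.

In any dimension, we say that $u$ is of \emph{type} $m\ge1$ if it is of class $C^m$ near $\overline D$ and $m$ is the least integer such that
\begin{equation}\label{eq:type}
\sum_{1\le|\alpha|\le m}|\de^\alpha u(y)|>0,\qquad\forall y\in\overline D.
\end{equation}
The profiles of \cite{BCZ} are those with $d=1$ and $m=n_0+1$. Let
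\begin{equation}\label{eq:rate}
\lambda_{\nu,k}(t)=\min\left\{\nu k^2t^2,\ \ \nu(|k|t)^{\frac2m},\ \ \nu^{\frac m{m+2}}|k|^{\frac2{m+2}},\ \ \frac{k^2}\nu\right\}.
\end{equation}

\begin{theorem}[Finite type case]\label{thm:type}
Let $D$ be $\T^d$ or a bounded connected Lipschitz domain, and let $u$ be of type $m$. Then $E_{\nu,k}(t)\approx\lambda_{\nu,k}(t)$ for all $\nu,t>0$ and $k\neq0$, with constants depending only on $u$ and $D$. In particular, for some $\eps,C>0$ depending only on $u$ and $D$,
\begin{equation}\label{eq:typedecay}
1-Ct\lambda_{\nu,k}(t)\le\|R_\nu(t)P_k\|_{L^2\to L^2}\le\e^{-\eps t\lambda_{\nu,k}(t)}.
\end{equation}
\end{theorem}

Critical points may be non-isolated, may have degenerate leading parts, and may lie on $\de D$. Theorem \ref{thm:type} thus contains both extensions conjectured in \cite{CZG}, with matching lower bounds. The first two terms of \eqref{eq:rate} describe the onset of dissipation. For a cubic onset in other hypocoercive problems, see \cite{GM}.

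\subsection{Long-time decay rates}
The lower bound in \eqref{eq:main} is void beyond the dissipation time. The natural strengthening is
\begin{equation}\label{eq:wish}
-\log\|R_\nu(t)P_k\|_{L^2\to L^2}\approx tE_{\nu,k}(t),\qquad\forall\nu,t>0,\ k\ne0.
\end{equation}
This is true for all the profiles of \cite{BCZ}, and false in general.

\begin{theorem}\label{thm:long}
\textup{(i)} Let $D=\T$ or $(0,1)$, and let $u$ be of type $m$. There are $\eps,C>0$, depending only on $u$, such that
\[
\e^{-Ct\lambda_{\nu,k}(t)}\le\|R_\nu(t)P_k\|_{L^2\to L^2}\le\e^{-\eps t\lambda_{\nu,k}(t)},\qquad\forall\nu,t>0,\ k\ne0.
\]
\textup{(ii)} Let $D=\T^2$ and $u(y)=\sin^2y_1\,\sin y_2$. There is $c>0$ such that, for $\nu/|k|$ small enough,
\[
E_{\nu,k}(\infty)\approx\nu^{3/5}|k|^{2/5},\qquad\text{while}\qquad\lim_{t\to\infty}-\frac1t\log\|R_\nu(t)P_k\|_{L^2\to L^2}\ge c\,\nu^{1/2}|k|^{1/2}.
\]
\end{theorem}

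Part (i) needs an eigenvalue of the right size. For $m\ge2$ and $\nu\ll|k|$, its existence follows from the much finer asymptotics of \cite{ABM} (see \cite{AB} for $m=2$ on $\T$). We include a short argument covering all cases. Part (ii) uses complex deformation, in the spirit of \cite{Hun}. We do not determine the long-time rate of a general profile. By (ii), it is a different quantity from the inverse dissipation time.

\subsection{Outline of the article}
Section \ref{sec:energy} contains a spectral gap inequality for quasimodes. In Section \ref{sec:semi} we turn it into a decay estimate, prove the opposite bound, and deduce Theorem \ref{thm:main}. Theorems \ref{thm:1d}, \ref{thm:type} and \ref{thm:long} are proved in Sections \ref{sec:1d}, \ref{sec:type} and \ref{sec:long}.

\section{Variational energy functional}\label{sec:energy}
We fix $\nu$ and $k$, and set
\[
V=\frac k\nu u,\qquad H=-\Delta_y+iV.
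\]
Here $H$ is the operator on $L^2(D)$ defined by its form on $H^1(D)$, and $R_\nu(t)P_k$ is identified with $\e^{-\nu tH}$. We write $\|\cdot\|$ for the $L^2(D)$ norm and for the operator norm. The semigroup is analytic, and $f(s)=\e^{-sH}f_0$ satisfies
\begin{equation}\label{eq:energy}
\|f(t)\|^2+2\int_0^t\|\nabla f(s)\|^2\,\d s=\|f_0\|^2.
\end{equation}

\subsection{The energy functional}
From now on $(v,a,b)$ is a decomposition of $V$. Let
\begin{equation}\label{eq:J}
J_t(\varphi;v,a,b)=\int_D\left[|\nabla\varphi|^2+\left(t^2|\nabla v|^2+|a|^2+|b|\right)\varphi^2\right]\d y.
\end{equation}
Let $\E(t)$ be the infimum of $J_t$ over all decompositions and all real $\varphi\in H^1$ with $\|\varphi\|=1$, and let $\E_\infty$ be the infimum restricted to constant $v$. Then
\[
E_{\nu,k}(t)=\nu\E(\nu t),\qquad E_{\nu,k}(\infty)=\nu\E_\infty .
\]
It is therefore enough to prove our statements for $\e^{-tH}$ and $\E$. Note that $\E$ is nondecreasing, and that $\E(t)\le\E_\infty\le\|V\|_{L^\infty}$.

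\begin{lemma}\label{lem:sat}
For every $t>0$ we have $\E_\infty\le\frac{\pi^2}4\E(t)+\frac1t$. In particular, $\E(t)\ge\E_\infty/4$ for $t\ge4/\E_\infty$.
\end{lemma}

\begin{proof}
We use the IMS localization in the values of $v$. For $j\in\ZZ$, let $\chi_j(s)=\cos(\frac\pi2(s-j))$ if $|s-j|\le1$, and $\chi_j(s)=0$ otherwise. Given $(v,a,b)$ and $\|\varphi\|=1$, the functions $\varphi_j=\chi_j(tv)\varphi$ satisfy
\[
\sum_j\varphi_j^2=\varphi^2,\qquad\sum_j|\nabla\varphi_j|^2=|\nabla\varphi|^2+\frac{\pi^2}4t^2|\nabla v|^2\varphi^2.
\]
The triple $(j/t,\,a,\,b+v-j/t)$ is a decomposition, and $|v-j/t|\le1/t$ where $\varphi_j\ne0$. Hence
\[
\E_\infty\|\varphi_j\|^2\le\int_D\left[|\nabla\varphi_j|^2+\left(|a|^2+|b|+t^{-1}\right)\varphi_j^2\right]\d y.
\]
Summing in $j$ gives the first claim. The second follows since $3/\pi^2>1/4$.
\end{proof}

\subsection{Spectral gap estimates}
We call $(p,q)$ a \emph{$t$-pair} if $p,q\in H^1(D;\CC)$ and, for some $\xi\in\RR$,
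\begin{equation}\label{eq:pair}
\int_D\left[\nabla p\cdot\nabla\theta+i(V-\xi)p\,\theta\right]\d y=\frac\pi t\int_Dq\,\theta\,\d y,\qquad\forall\theta\in H^1(D;\CC).
\end{equation}
In other words, $(H-i\xi)p=\pi q/t$. Let $K(t)$ be the largest constant such that
\begin{equation}\label{eq:K}
K(t)\,\big\|(|p|-|q|/2)_+\big\|^2\le\|\nabla p\|^2+\|\nabla q\|^2
\end{equation}
for all $t$-pairs.

\begin{proposition}\label{prop:gap}
For every $t>0$ we have $\E(t)\le53K(t)$.
\end{proposition}

\begin{proof}
Fix a $t$-pair and $\eta>0$, and define
\[
N=\frac{|q|}2+\eta,\qquad\chi=\min\left\{1,\left(\frac{2|p|}N-1\right)_+\right\},\qquad\rho=\frac\chi p,
\]
with $\rho=0$ where $\chi=0$. Where $\chi\ne0$ we have $|p|\ge\eta/2$ and $|q|\le4|p|$. Thus $\rho$ and $q\rho$ are bounded Lipschitz functions of $(p,q)\in\CC^2$, and so they belong to $H^1\cap L^\infty$.

Take $\theta=\rho\psi$ in \eqref{eq:pair}, with $\psi\in H^1\cap L^\infty$ real. The imaginary part reads
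\[
\int_D\left[\Im(\rho\nabla p)\cdot\nabla\psi+\Im(\nabla p\cdot\nabla\rho)\,\psi+\chi(V-\xi)\psi\right]\d y=\frac\pi t\int_D\Im(q\rho)\,\psi\,\d y.
\]
This says precisely that
\[
v=\xi+\frac\pi t\Im(q\rho),\qquad a=\Im(\rho\nabla p),\qquad b=(1-\chi)(V-\xi)-\Im(\nabla p\cdot\nabla\rho)
\]
is a decomposition of $V$.

Let $\varphi=(|p|-N)_+$. On the set $\{\varphi>0\}$ we have $\chi=1$, $\varphi\le|p|$ and $|q|\le2|p|$. Since $\rho p=1$ there, also $\nabla\rho=-\nabla p/p^2$ almost everywhere on this set. Consequently
\[
|\nabla\varphi|\le|\nabla p|+\tfrac12|\nabla q|,\qquad t\varphi|\nabla v|\le\pi\left(2|\nabla p|+|\nabla q|\right),\qquad\varphi^2\left(|a|^2+|b|\right)\le2|\nabla p|^2
\]
almost everywhere in $D$. It follows that
\[
\E(t)\|\varphi\|^2\le J_t(\varphi;v,a,b)\le\left(\tfrac54+5\pi^2+2\right)\left(\|\nabla p\|^2+\|\nabla q\|^2\right).
\]
The constant is smaller than $53$, and we conclude by letting $\eta\to0$.
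\end{proof}

\section{Semigroup decay estimates}\label{sec:semi}

\subsection{The upper bound}
\begin{lemma}\label{lem:window}
For every $t>0$ we have $1-\|\e^{-tH}\|^2\ge\min\{1/2,\ tK(t)/25\}$.
\end{lemma}

\begin{proof}
Suppose that $1-\|\e^{-tH}\|^2<\delta\le1/2$. We must show that $K(t)\le25\delta/t$. Choose $f_0$ in the domain of $H$ such that $\|f_0\|=1$ and $f(s)=\e^{-sH}f_0$ satisfies $\|f(t)\|^2\ge1-\delta$. For $\xi\in\RR$, set
\[
p_\xi=\int_0^t\sin\frac{\pi s}t\,\e^{i\xi s}f(s)\,\d s,\qquad q_\xi=\int_0^t\cos\frac{\pi s}t\,\e^{i\xi s}f(s)\,\d s.
\]
Since $Hf=-\de_sf$, an integration by parts gives $(H-i\xi)p_\xi=\pi q_\xi/t$. Hence $(p_\xi,q_\xi)$ is a $t$-pair. We have $1/2\le\|f(s)\|^2\le1$ on $[0,t]$, so Plancherel's theorem and \eqref{eq:energy} give
\[
\int_\RR\|p_\xi\|^2\d\xi\ge\frac{\pi t}2,\qquad\int_\RR\|q_\xi\|^2\d\xi\le\pi t,\qquad\int_\RR\left(\|\nabla p_\xi\|^2+\|\nabla q_\xi\|^2\right)\d\xi\le\pi\delta.
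\]
By the triangle inequality in $L^2(\RR\times D)$,
\[
\int_\RR\big\|(|p_\xi|-|q_\xi|/2)_+\big\|^2\d\xi\ge\pi t\left(\frac1{\sqrt2}-\frac12\right)^2\ge\frac{\pi t}{25}.
\]
Integrating \eqref{eq:K} in $\xi$, we obtain $K(t)\pi t/25\le\pi\delta$.
\end{proof}

\subsection{The lower bound}
The natural quantity to follow is the scalar product of the solution with $\varphi\e^{-isv}$. Its derivative contains $\int|b||f|\varphi$, which $J_t$ does not control where $|f|\gg\varphi$. We therefore truncate it.

\begin{proposition}\label{prop:lower}
There is an absolute constant $C$ such that $\|\e^{-tH}\|\ge1-Ct\E(t)$ for every $t>0$.
\end{proposition}

\begin{proof}
Fix $(v,a,b)$ and $\varphi$ with $\|\varphi\|=1$, and write $J=J_t(\varphi;v,a,b)$. The potential in \eqref{eq:J} is integrable and $|D|<\infty$. Replacing $\varphi$ by a multiple of $\min\{|\varphi|,n\}+\eta$, with $n$ large and then $\eta$ small, we may assume that $\varphi$ lies between two positive constants. For $0\le s\le t$, let
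\[
f=\e^{-sH}\varphi,\qquad g=\varphi\,\e^{-isv},\qquad w=f/g.
\]
Note that $|\nabla g|^2=|\nabla\varphi|^2+s^2\varphi^2|\nabla v|^2$.

Take a smooth $\chi:[0,\infty)\to[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $w\in\CC$, put $G(w)=\chi(|w|/M)\,\Re w$. The Hessian of $G$ is $O(1/M)$, and we fix an absolute $M\ge1$ so that its operator norm is at most $1/4$. Thus $G$ is smooth and compactly supported, $G(1)=1$, and $G(w)\le|w|$. The functional
\[
I(s)=\int_D\varphi^2G(w)\,\d y
\]
is continuous on $[0,t]$, is $C^1$ on $(0,t]$, and satisfies
\begin{equation}\label{eq:Iends}
I(0)=1,\qquad I(t)\le\int_D\varphi|f(t)|\,\d y\le\|f(t)\|.
\end{equation}

Let $G'$ be the gradient of $G$, viewed as a complex number, and set
\[
Z=gG'(w),\qquad\psi=\Im(f\overline Z)=\varphi^2\,\Im\big(w\overline{G'(w)}\big).
\]
On the range of $(f,g)$, both are smooth functions of $(f,g)$ with bounded derivatives. Hence $Z,\psi\in H^1\cap L^\infty$. From $g\nabla w=\nabla f-w\nabla g$ and the compact support of $G$ we get
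\begin{equation}\label{eq:Zpsi}
|\nabla Z|\le\tfrac14|\nabla f|+C|\nabla g|,\qquad|\psi|\le C\varphi^2,\qquad|\nabla\psi|\le C\varphi\left(|\nabla f|+|\nabla g|\right).
\end{equation}
Since $g\,\de_sw=\de_sf+ivf$, the equation for $f$ and \eqref{eq:dec} give
\begin{align*}
I'(s)=\Re\int_D(\de_sf+ivf)\overline Z\,\d y&=-\Re\int_D\nabla f\cdot\nabla\overline Z\,\d y+\int_D(V-v)\psi\,\d y\\
&=-\Re\int_D\nabla f\cdot\nabla\overline Z\,\d y+\int_D\left(b\psi-a\cdot\nabla\psi\right)\d y.
\end{align*}
By \eqref{eq:Zpsi} and Young's inequality, $I'(s)\ge-\frac12\|\nabla f\|^2-CJ$. We integrate and use \eqref{eq:energy} and \eqref{eq:Iends}:
\[
\|f(t)\|\ge1-\tfrac14\left(1-\|f(t)\|^2\right)-CtJ\ge1-\tfrac12\left(1-\|f(t)\|\right)-CtJ.
\]
Thus $\|f(t)\|\ge1-2CtJ$, and it remains to take the infimum of $J$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
The lower bound in \eqref{eq:main} is Proposition \ref{prop:lower}. If $\E_\infty=0$, it gives $\|\e^{-tH}\|=1$ for all $t$, and there is nothing more to prove. Otherwise let $T=4/\E_\infty$. For $t\le T$ we have $t\E(t)\le4$, so Proposition \ref{prop:gap} and Lemma \ref{lem:window} give
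\[
\|\e^{-tH}\|^2\le1-\frac{t\E(t)}{1325}\le\e^{-t\E(t)/1325}.
\]
By Lemma \ref{lem:sat}, $T\E(T)\ge1$. Hence, for $t\ge T$,
\[
\|\e^{-tH}\|\le\|\e^{-TH}\|^{\lfloor t/T\rfloor}\le\e^{-t/(5300\,T)}=\e^{-t\E_\infty/21200}.
\]
As $\E(t)\le\E_\infty$, this proves \eqref{eq:main}. The last display and the bound $\|\e^{-tH}\|\ge1-Ct\E_\infty$ yield \eqref{eq:time}. The remaining assertion is Lemma \ref{lem:sat}. \qed

\section{The one-dimensional case}\label{sec:1d}
We prove Theorem \ref{thm:1d}. In this section $U'=V$, and $\omega$ is defined with this $U$. Set
\[
r=\sqrt t,\qquad W=r^{-2}\min\{1,\omega(\cdot,r)\},\qquad L=\mu_1(W),\qquad I(y,r)=(y-r,y+r).
\]
Functions on $D$ are extended to $\RR$ in the same way as $u$, except that $a$ is reflected oddly when $D=(0,1)$. Then $V=v+a'+b$ in distributions on $\RR$. We shall use three elementary facts. First,
\begin{equation}\label{eq:mono}
\omega(z,\rho)/\rho\le\omega(y,r)/r\qquad\text{if }I(z,\rho)\subset I(y,r).
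\end{equation}
Second, if $F\ge0$ has the symmetries of $u$, then
\begin{equation}\label{eq:avg}
\int_D\int_{I(y,\rho)}F(z)\,\d z\,\d y=2\rho\int_DF(y)\,\d y,\qquad\forall\rho>0.
\end{equation}
Third, on any interval $I$,
\begin{equation}\label{eq:sob}
(\osc_I\varphi)^2\le|I|\int_I|\varphi'|^2,\qquad\sup_I\varphi^2\le\frac2{|I|}\int_I\varphi^2+2|I|\int_I|\varphi'|^2.
\end{equation}
Since $tL\le1$, estimate \eqref{eq:1d} follows from \eqref{eq:loss} and the next two lemmas.

\begin{lemma}
We have $L\lesssim\E(t)$.
\end{lemma}

\begin{proof}
Fix $(v,a,b)$ and $\varphi$. For $I=I(y,r)$, let $J_I$ be the integral over $I$ of the integrand in \eqref{eq:J}. We claim that
\begin{equation}\label{eq:loc1d}
W(y)\int_I\varphi^2\lesssim J_I.
\end{equation}
As $W\le r^{-2}$, we may assume that $32r^2J_I<\int_I\varphi^2$. Let $M^2$ be the average of $\varphi^2$ on $I$. By \eqref{eq:sob}, $\osc_I\varphi\le M/\sqrt8$, so $|\varphi|\ge M/2$ on $I$. Therefore
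\[
j:=\int_I\left(t^2|v'|^2+a^2+|b|\right)\le\frac{8rJ_I}{\int_I\varphi^2}\le\frac1{4r}.
\]
Since $(U-a)'=v+b$, the function $U-a$ differs on $I$ from an affine function by at most $(2r)^{3/2}\|v'\|_{L^2(I)}+\|b\|_{L^1(I)}$. Hence
\[
\omega(y,r)\lesssim r\left(\|a\|_{L^2(I)}^2+r^4\|v'\|^2_{L^2(I)}+r\|b\|_{L^1(I)}^2\right)\lesssim rj,
\]
which gives \eqref{eq:loc1d}. By \eqref{eq:sob} and $W\le r^{-2}$, it follows that $W(y)\varphi(y)^2\lesssim J_I/r$. We integrate in $y$ and use \eqref{eq:avg} to get $\int_DW\varphi^2\lesssim J_t(\varphi;v,a,b)$. Adding $\|\varphi'\|^2$ and taking the infimum proves the lemma.
\end{proof}

\begin{lemma}
If $tL<1/2$, then $\E(t)\lesssim L$.
\end{lemma}

\begin{proof}
Let $\phi$ be a standard even mollifier supported in $[-r/8,r/8]$, and set
\[
v=V*\phi,\qquad a=U-U*\phi,\qquad b=0.
\]
The function $a$ is periodic, and if $D=(0,1)$ it vanishes at $0$ and $1$. So this is a decomposition. Both $a$ and $v'=U*\phi''$ are unchanged when an affine function is subtracted from $U$. By Young's convolution inequality, for $I=I(y,r/8)$,
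\begin{equation}\label{eq:moll}
\int_I\left(t^2|v'|^2+a^2\right)\lesssim r^{-1}\omega(z,r/2),\qquad\forall z\in I.
\end{equation}
Let $B=\{z:\omega(z,r/2)>1\}$ and $\chi=\min\{1,2\dist(\cdot,B)/r\}$, with $\chi=1$ if $B$ is empty. By \eqref{eq:mono}, $W=r^{-2}$ wherever $\chi<1$. Hence $1-\chi^2\le r^2W$ and $|\chi'|^2\le4W$.

Take $\varphi$ with $\|\varphi\|=1$ and $L':=\int_D(|\varphi'|^2+W\varphi^2)\le1/(2t)$. Then $\widetilde\varphi=\chi\varphi$ satisfies
\[
\|\widetilde\varphi\|^2\ge\frac12,\qquad\int_D\left(|\widetilde\varphi'|^2+W\widetilde\varphi^2\right)\lesssim L'.
\]
If $\widetilde\varphi$ does not vanish identically on $I$, then $I\not\subset B$. In that case \eqref{eq:moll} and \eqref{eq:mono} bound the integral in \eqref{eq:moll} by a multiple of $r^{-1}\min\{1,\inf_I\omega(\cdot,r)\}=r\inf_IW$. By \eqref{eq:sob}, for every such $I$,
\[
\int_I\left(t^2|v'|^2+a^2\right)\widetilde\varphi^2\lesssim\int_I\left(W\widetilde\varphi^2+|\widetilde\varphi'|^2\right).
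\]
This is trivially true for the other intervals. Averaging with \eqref{eq:avg} gives $J_t(\widetilde\varphi;v,a,0)\lesssim L'$, and we let $L'\to L$.
\end{proof}

It remains to prove \eqref{eq:ell}. If $r>\ell$, then $W=1/t$ and $tL=1$. By \eqref{eq:1d} and the semigroup property, the dissipation time of $\e^{-tH}$ is $\lesssim\ell^2$.

Conversely, let $2r\le\rho<\ell$, and choose $y_0$ with $\omega(y_0,\rho)\le1$. Let $\theta$ be the tent function of height one on $I(y_0,\rho/2)$. Using one affine function for all $y$ in this interval, we find
\[
\int_\RR W\theta^2\le r^{-2}\int_{I(y_0,\rho/2)}\omega(y,r)\,\d y\le\frac{2\omega(y_0,\rho)}\rho\le\frac2\rho.
\]
Fold $\theta$ onto $D$ by letting $\varphi^2$ be the sum of the images of $\theta^2$ under the translations and reflections used to extend $u$. This preserves the integrals of $\theta^2$ and $W\theta^2$, and by the Cauchy--Schwarz inequality it does not increase that of $|\theta'|^2$. Thus $L\lesssim\rho^{-2}$. By \eqref{eq:1d}, $1-\|\e^{-tH}\|^2\lesssim t/\ell^2$ for $t<\ell^2/4$, and the dissipation time is $\gtrsim\ell^2$. \qed

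\section{The finite type case}\label{sec:type}
We prove Theorem \ref{thm:type}. Constants may now depend on $u$ and $D$. Replacing $u$ by $-u$ if necessary, we write $V=\kappa u$ with $\kappa=|k|/\nu$. The claim is that
\begin{equation}\label{eq:gamma}
\E(t)\approx\gamma(t):=\min\left\{\kappa^2t^2,\ (\kappa t)^{\frac2m},\ \kappa^{\frac2{m+2}},\ \kappa^2\right\}.
\end{equation}
Set $T_0=1/\min\{\kappa^{2/(m+2)},\kappa^2\}$. Considering separately $\kappa\ge1$ and $\kappa\le1$, one checks that
\begin{equation}\label{eq:T0}
\gamma(t)=1/T_0,\qquad\forall t\ge T_0.
\end{equation}

\subsection{Choice of $v,a,b$}
By the minimality of $m$, there is $y_0\in\overline D$ such that
\[
|\nabla u(y)|\lesssim|y-y_0|^{m-1},\qquad|u(y)-u(y_0)|\lesssim|y-y_0|^m.
\]
For $r\le1$, let $\varphi_r$ be the normalized restriction to $D$ of $(r-|y-y_0|)_+$. As $D$ is Lipschitz, $\|\nabla\varphi_r\|\lesssim1/r$. We make four choices.
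\begin{itemize}
\item With $(v,a,b)=(V,0,0)$ and $\varphi$ constant, $\E(t)\lesssim\kappa^2t^2$.
\item If $\kappa t\ge1$, the same decomposition and $\varphi_r$ with $r=(\kappa t)^{-1/m}$ give $\E(t)\lesssim(\kappa t)^{2/m}$.
\item Let $v$ be the mean of $V$, let $b=0$, and let $a=\nabla h$, where $\Delta h=V-v$ with no-flux conditions. With $\varphi$ constant, $\E(t)\lesssim\kappa^2$.
\item If $\kappa\ge1$, the decomposition $(V(y_0),0,V-V(y_0))$ and $\varphi_r$ with $r=\kappa^{-1/(m+2)}$ give $\E(t)\lesssim\kappa^{2/(m+2)}$.
\end{itemize}
If $\kappa t<1$, the second term in \eqref{eq:gamma} is not smaller than the first. If $\kappa<1$, the third is larger than the fourth. Hence $\E(t)\lesssim\gamma(t)$.

\subsection{Covering of the domain}
\begin{lemma}\label{lem:cover}
For each $r\in(0,1]$, the domain $D$ is covered with uniformly bounded overlap by open sets $Q\subset D$ with the following properties.
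\begin{enumerate}
\item $|Q|\approx r^d$, and $\|p-p_Q\|_{L^2(Q)}\lesssim r\|\nabla p\|_{L^2(Q)}$, where $p_Q$ is the mean of $p$ on $Q$.
\item There are a number $M\gtrsim r^m$ and real $\psi_0,\psi_1\in C_c^\infty(Q)$ such that $|\psi_j|+r|\nabla\psi_j|\lesssim r^{-d}$ and
\[
\osc_Qu\lesssim M,\qquad\int\psi_0=1,\qquad\int\psi_1=0,\qquad\int u\psi_1\gtrsim M.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to consider $r\le r_0$ with $r_0$ small, since the objects built for $r_0$ also serve for $r_0<r\le1$. Take for $Q$ the images of cubes of side $r$ under finitely many bi-Lipschitz charts of $\overline D$, flattening the boundary. Then (1) holds, $Q$ has diameter $O(r)$, and $Q$ contains a ball $B(y_Q,cr)$. Set
\[
M=\max_{1\le|\alpha|\le m}|\de^\alpha u(y_Q)|\,r^{|\alpha|}.
\]
By \eqref{eq:type}, $M\gtrsim r^m$. On $Q$, the function $u$ equals its Taylor polynomial of degree $m$ at $y_Q$ up to an error $o(r^m)$, uniformly in $Q$. In particular $\osc_Qu\lesssim M$.

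Fix $\theta_\alpha\in C_c^\infty(B(0,c))$ such that $\int\theta_\alpha(z)z^\beta\,\d z=\alpha!\,\delta_{\alpha\beta}$ for $|\alpha|,|\beta|\le m$. Let $\psi_0=r^{-d}\theta_0((\cdot-y_Q)/r)$ and $\psi_1=\pm r^{-d}\theta_\alpha((\cdot-y_Q)/r)$, where $\alpha$ attains the maximum in $M$. With the right sign, $\int u\psi_1=M+o(r^m)\ge M/2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:type}}
Fix a $t$-pair, $r\in(0,1]$, and a set $Q$ from Lemma \ref{lem:cover}. Put
\[
e=r^{1-d/2}\left(\|\nabla p\|^2_{L^2(Q)}+\|\nabla q\|_{L^2(Q)}^2\right)^{1/2},\qquad\beta=\sup_Q|V-\xi|,\qquad\sigma=r^{-2}+t^{-1}.
\]
We take $\theta=\psi_j$ in \eqref{eq:pair} and replace $p,q$ by their means. The Poincar\'e inequality gives
\begin{equation}\label{eq:test}
\left|ip_Q\int(V-\xi)\psi_j-\frac\pi tq_Q\int\psi_j\right|\le Ce\,(\sigma+\beta),\qquad j=0,1.
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
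(|p_Q|-|q_Q|/2)_+\lesssim e\left(1+\frac\sigma{\kappa r^m}\right).
\end{equation}
We may assume that $|q_Q|<2|p_Q|$ and $|p_Q|\ge2Ce$, with $C$ as in \eqref{eq:test}. Since $\beta\le|\int(V-\xi)\psi_0|+O(\kappa M)$, the case $j=0$ of \eqref{eq:test} yields
\[
\beta\le O(\kappa M)+\frac{2\pi}t+\frac12(\sigma+\beta).
\]
Thus $\beta\lesssim\kappa M+\sigma$. The case $j=1$ now gives $|p_Q|\kappa M\lesssim e(\kappa M+\sigma)$, which proves \eqref{eq:claim}.

By the Poincar\'e inequality again,
\[
\big\|(|p|-|q|/2)_+\big\|_{L^2(Q)}\lesssim r^{d/2}e\left(1+\frac\sigma{\kappa r^m}\right).
\]
Squaring and summing over $Q$, we arrive at
\[
K(t)\gtrsim\min\left\{r^{-2},\ \kappa^2r^{2m+2},\ \kappa^2t^2r^{2m-2}\right\},\qquad\forall r\in(0,1].
\]
Let $r_*=\max\{(\kappa t)^{-1/m},\kappa^{-1/(m+2)}\}$. If $r_*\le1$, we take $r=r_*$, and the minimum equals $r_*^{-2}\ge\gamma(t)$. Otherwise $\min\{\kappa,\kappa t\}<1$; we take $r=1$, and the minimum equals $\min\{\kappa^2,\kappa^2t^2\}\ge\gamma(t)$. So $K(t)\gtrsim\gamma(t)$ in all cases.

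Lemma \ref{lem:window} and Proposition \ref{prop:lower} then give $t\E(t)\gtrsim\min\{1,t\gamma(t)\}$. This proves $\E(t)\gtrsim\gamma(t)$ for $t\le T_0$. For $t\ge T_0$ we use \eqref{eq:T0} and the monotonicity of $\E$. This establishes \eqref{eq:gamma}, and \eqref{eq:typedecay} follows from Theorem \ref{thm:main}. \qed

\section{Long-time behavior}\label{sec:long}
We keep the notation of Section \ref{sec:type}.

\subsection{Existence of a slow eigenvalue}
We use the following known facts. Let $\alpha\in\RR\setminus\{0\}$, and consider
\begin{equation}\label{eq:model}
-F''+i\alpha z^mF=\zeta F,
\end{equation}
either on $\RR$ with $m\ge2$, or on a half-line $\RR_\pm$ with $m\ge1$ and $F'(0)=0$. Then every bounded solution tends to zero at infinity together with its derivative, and the set of $\zeta\in\CC$ admitting a nonzero bounded solution is discrete and nonempty. The asymptotics of solutions and the discreteness are in \cite{Sib}. On a half-line, or for even $m$, eigenfunctions are complex dilations of those of $-\de_{zz}+|z|^m$. For odd $m\ge3$ on $\RR$, see \cite{Shin}; see also \cite[Section 1]{ABM}.

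\begin{lemma}\label{lem:eig}
Let $D=\T$ or $(0,1)$, and let $u$ be of type $m$. For every $\kappa>0$, the operator $H$ has an eigenvalue with real part at most $C/T_0$, where $C$ depends only on $u$.
\end{lemma}

\begin{proof}
For small $\kappa$, analytic perturbation of the simple eigenvalue $0$ of $-\de_{yy}$ gives an eigenvalue $i\kappa|D|^{-1}\int_Du+O(\kappa^2)$.

Next suppose that $\|V\|_{L^\infty}\le A$. Choose an eigenvalue of $-\de_{yy}$ at distance more than $2A+2$ from all the others. The circle of radius $A+1$ around it avoids the spectrum of $-\de_{yy}+isV$ for $s\in[0,1]$. By continuity of the Riesz projection, it encloses an eigenvalue of $H$. This settles $\kappa$ in any compact subset of $(0,\infty)$.

For large $\kappa$, let $r=\kappa^{-1/(m+2)}$ and let $y_0$ be as in Section \ref{sec:type}. If $m=1$, then $u$ is strictly monotone on $D=(0,1)$, and we choose $y_0=0$. We must find a bounded eigenvalue of
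\[
A_r=r^2\big(H-iV(y_0)\big)=-r^2\de_{yy}+ir^{-m}\big(u-u(y_0)\big).
\]
Let $Y\ni y_0$ be the finite set of points of $\overline D$ where $u-u(y_0)$ vanishes to order $m$. To each $y_*\in Y$ we attach \eqref{eq:model} with $\alpha=u^{(m)}(y_*)/m!$, on the appropriate half-line if $y_*\in\de D$ and on $\RR$ otherwise. Fix an eigenpair $(\zeta_0,F_0)$ of the model at $y_0$. Fix also a circle $\mathcal C$ centered at $\zeta_0$ which contains no eigenvalue of any of these models. We claim that, for small $r$ and all $h\in W^{2,\infty}$ satisfying the boundary conditions,
\begin{equation}\label{eq:circle}
\|h\|_{L^\infty}\le C\|(A_r-\zeta)h\|_{L^\infty},\qquad\forall\zeta\in\mathcal C.
\end{equation}

If not, there are $r_n\to0$, $\zeta_n\to\zeta\in\mathcal C$, $y_n\to y_*$ and $h_n$ such that $h_n(y_n)=\|h_n\|_{L^\infty}=1$ and $\|(A_{r_n}-\zeta_n)h_n\|_{L^\infty}\to0$. The functions $F_n(z)=h_n(y_n+r_nz)$ satisfy
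\[
-F_n''+iV_nF_n-\zeta_nF_n=o(1),\qquad V_n(z)=r_n^{-m}\big(u(y_n+r_nz)-u(y_0)\big)=\Pi_n(z)+o(1),
\]
uniformly on bounded sets, where $\Pi_n$ is the Taylor polynomial of $V_n$ of degree $m$ at $0$. Multiply by $\chi^2\overline{F_n}$, with $\chi$ a real cutoff, and take the real part. The potential drops out, and we find that $F_n$ is bounded in $H^1$ on bounded sets. Along a subsequence, $F_n$ converges locally uniformly to a bounded continuous $F$ on a line or a half-line, with $F(0)=1$.

If the coefficients of $\Pi_n$ were unbounded, dividing the equation by the largest one would give $\Pi F=0$ for a nonzero polynomial $\Pi$, which is impossible. So they are bounded, and $y_*\in Y$. As the derivative of order $m-1$ of $u-u(y_0)$ has a simple zero at $y_*$, we also get $|y_n-y_*|\lesssim r_n$. Passing to the limit in the weak formulation, we see that a translate of $F$ solves the model at $y_*$ with $\zeta\in\mathcal C$. This contradiction proves \eqref{eq:circle}.

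If $A_r$ had no eigenvalue inside $\mathcal C$, its resolvent would be holomorphic on the closed disc, as an operator on $L^\infty$. By the maximum principle, \eqref{eq:circle} would hold at $\zeta=\zeta_0$ with the same constant. Test it with $h=\chi(z/n)F_0(z)$, where $z=(y-y_0)/r$ and $\chi$ is a cutoff equal to $1$ near $0$. The right-hand side tends to zero when $r\to0$ and then $n\to\infty$, while the left-hand side does not. Hence $A_r$ has an eigenvalue inside $\mathcal C$ for all small $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:long}(i)]
The upper bound is in \eqref{eq:typedecay}. That estimate also gives the lower bound when $t\gamma(t)$ is below a small constant. For all other $t$, \eqref{eq:T0} implies $t/T_0\lesssim t\gamma(t)$, and Lemma \ref{lem:eig} gives $\|\e^{-tH}\|\ge\e^{-Ct/T_0}$.
\end{proof}

\subsection{Anomalously fast decay}
\begin{proof}[Proof of Theorem \ref{thm:long}(ii)]
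Write $s_j=\sin y_j$ and $c_j=\cos y_j$, so that $u=s_1^2s_2$. The critical points of $u$ are those with $s_1=0$ and those with $c_1=c_2=0$. The Hessian vanishes only where $s_1=s_2=0$, and there $\de_1^2\de_2u\ne0$. Thus $m=3$, and Theorems \ref{thm:main} and \ref{thm:type} give the first assertion.

Since $\e^{-tH}$ is compact, the limit of $-t^{-1}\log\|\e^{-tH}\|$ is the infimum of the real parts of the eigenvalues of $H$. It therefore suffices to show that $Hf=\zeta f$, with $f\neq0$, implies $\Re\zeta\gtrsim\sqrt\kappa$ for large $\kappa$.

The Fourier coefficients of $f$ satisfy
\[
(|n|^2-\zeta)\widehat f(n)=-i\kappa\sum_{|j|\le3}\widehat u(j)\widehat f(n-j).
\]
So $M_N=\sup_{|n|\ge N}|\widehat f(n)|$ obeys $M_N\le C\kappa N^{-2}M_{N-3}$ for large $N$, and it decays faster than any exponential. Hence $f$ extends to an entire periodic function on $\CC^2$, on which the eigenvalue equation holds. For a small constant $\eta>0$, independent of $\kappa$, define
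\[
X=(s_1c_1s_2,\ c_2),\qquad\Theta(y)=y-i\eta X(y),\qquad F=f\circ\Theta.
\]
The matrix $D\Theta$ is invertible, and $(\de_{z_j}f)\circ\Theta=\mathcal D_jF$, where $\mathcal D_j=\sum_lB_{jl}\de_l$ and $B=I+O(\eta)$ in $C^1$. If $F$ vanished identically, all the derivatives of $f$ would vanish at $\Theta(0)$. So $F\ne0$, and
\begin{equation}\label{eq:deformed}
-\sum_j\mathcal D_j^2F+i\kappa(u\circ\Theta)F=\zeta F\qquad\text{on }\T^2.
\end{equation}
For small $\eta$, an integration by parts gives
\begin{equation}\label{eq:kin}
-\Re\sum_j\int_{\T^2}(\mathcal D_j^2F)\overline F\,\d y\ge\frac12\|\nabla F\|^2-\|F\|^2.
\end{equation}

To estimate the potential, fix $y$ and let $h(\tau)=u(y+\tau X(y))$. This is an entire function which is real on $\RR$. Moreover
\[
\Omega:=h'(0)=s_1^2\left(2c_1^2s_2^2+c_2^2\right)\ge\frac12s_1^2\left(c_1^2+c_2^2\right).
\]
We claim that $|h'''(\tau)|\lesssim\Omega$ for $|\tau|\le1$. If $s_1^2\ge1/2$, then $|h'''|\lesssim|X|^3\lesssim c_1^2+c_2^2\lesssim\Omega$. If $s_1^2\le1/2$, then $|X_1|\le|s_1|$ gives $|h(\tau)|\lesssim s_1^2\lesssim\Omega$ for $|\tau|\le2$, and the claim follows from Cauchy's estimates. As $h(0)$ and $h''(0)$ are real, for small $\eta$ we obtain
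\begin{equation}\label{eq:pot}
\Re(iu\circ\Theta)=-\Im h(-i\eta)\ge\left(\eta-C\eta^3\right)\Omega\ge\frac\eta2\Omega\ge\frac\eta{16}\sin^2(2y_1).
\end{equation}

Finally, let $S=\sin(2y_1)$. Writing $\cos^2(2y_1)=\frac12\cos(2y_1)\,\de_1S$ and integrating by parts, we find $\|F\|^2\le2\|SF\|^2+\|SF\|\|\de_1F\|$. For $\kappa\ge1$ this implies
\[
\sqrt\kappa\,\|F\|^2\le3\left(\|\nabla F\|^2+\kappa\|SF\|^2\right).
\]
We take the scalar product of \eqref{eq:deformed} with $F$ and use this inequality together with \eqref{eq:kin} and \eqref{eq:pot}. The result is $\Re\zeta\ge\frac\eta{48}\sqrt\kappa-1$. Since $\nu\sqrt\kappa=(\nu|k|)^{1/2}$, the proof is complete.
\end{proof}

\end{document}
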